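\documentclass[a4paper,10pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tanh}{Tanh}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{\top}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\EQ}[1]{\langle #1 \rangle}

\begin{document}

\title{The SK model with a variance profile: a short proof of the free energy
formula and of the AMP approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Sherrington--Kirkpatrick (SK) model with an unstructured
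variance profile, which may be sparse or indefinite. Hachem recently proved
that, at high temperature, the free energy of this model is given by a replica
symmetric formula, and that an Approximate Message Passing (AMP) algorithm
recovers its magnetizations. We give a short, self-contained proof of both
theorems. It rests on the Gaussian Poincar\'e inequality, integration by parts,
and a contraction in $L^2$. It needs no stochastic calculus, polynomial
approximation, tree enumeration or spectral norm estimate. The same proof
raises the temperature threshold from $\log 2$ to $1$ and removes the two
additional hypotheses of the AMP theorem.
\end{abstract}

\section{The model and the results}

Fix $t>0$ and $h\in\RR$. For every $n$, we are given a symmetric $n\times n$
matrix $S=[s_{ij}]$ whose entries are non-negative and whose diagonal vanishes.
The interaction matrix $W=[W_{ij}]$ is symmetric with zero diagonal, and its
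entries $W_{ij}\sim\cN(0,ts_{ij})$, $i<j$, are independent. On $\{-1,1\}^n$, set
\[
H(\sigma)=\sum_{i<j}W_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i ,
\]
and write $\EQ{\cdot}$ for the average under the Gibbs measure proportional to
$e^{H}$. The objects of interest are the free energy and the magnetization
vector,
\[
F_n=\frac1n\,\EE\log\sum_\sigma e^{H(\sigma)}
\qquad\text{and}\qquad m=\EQ{\sigma}.
\]
The dependence on $n$ is usually left implicit. We make two assumptions.

\begin{assumption}\label{ass-small}
The largest variance $\eps_n=t\max_{i,j}s_{ij}$ tends to zero as $n\to\infty$.
\end{assumption}

\begin{assumption}\label{ass-HT}
There is $\rho\in(0,1)$ such that $t\sum_j s_{ij}\le\rho$ for all $n$ and all
$i\in[n]$.
\end{assumption}

The choice $s_{ij}=1/n$ for $i\ne j$ gives the classical SK model \cite{tal}.
For that model, a short proof of the replica symmetric formula in a region
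containing $t<1$ was recently given by Kusuoka and Nakajima \cite{kus-nak}, who
refine an argument of Lata{\l}a; see also \cite{bre-yau}. Their argument
discards a quadratic form in the overlaps because of its sign, a step which is
not available when $S$ is indefinite. Profiles made of finitely many blocks are
treated in \cite{bar-etal,pan} in the positive semi-definite case, and in
\cite{dey-wu} at high temperature without this restriction. The AMP algorithm
for the SK model is due to Bolthausen \cite{bol}, and Chen and Tang
\cite{che-tan} proved that it converges to $m$ when the overlap concentrates.

General profiles were treated by Hachem \cite{hac26}, whose proofs are the only
ones we know of in this setting. He assumes that $\rho<\log2$ and that
$s_{ij}\le \bs C_s/K_n$ with $K_n\to\infty$. For the AMP algorithm, he also
requires that $K_n\ge\log n$ and that each row of $S$ has $O(K_n)$ non-zero
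entries. These hypotheses imply ours, with $\eps_n\le t\bs C_s/K_n$.
Theorems~\ref{th-F} and~\ref{th-amp} below therefore contain the two theorems
of \cite{hac26}.

Let $\xi\sim\cN(0,1)$, and put
\[
\Tanh(x)=\tanh(x+h),\qquad g(x)=\EE\Tanh(\sqrt x\,\xi)^2\quad(x\ge0).
\]
Scalar functions, squares included, act on vectors coordinatewise. We write
$1_n$ for the vector of ones, and $|\cdot|_1$, $|\cdot|_\infty$ for the usual
norms on $\RR^n$. The following standard lemma is proved in
Appendix~\ref{prf-q}.

\begin{lemma}\label{lm-q}
The function $g$ is $1$-Lipschitz. Under Assumption~\ref{ass-HT}, the equation
$q=tSg(q)$ has exactly one solution $q\in\RR_+^n$. It satisfies
$|q|_\infty\le\rho$, and it is the limit of the sequence
\[
q^0=0,\qquad q^{l+1}=tSg(q^l).
\]
\end{lemma}

Throughout the paper, $C$ denotes a constant that depends only on $\rho$ and
whose value may vary. The first theorem concerns the free energy.

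\begin{theorem}\label{th-F}
Under Assumption~\ref{ass-HT}, the quantity
\[
\bs F_n=\log2+\frac1n\sum_{i=1}^n\EE\log\cosh(\sqrt{q_i}\,\xi+h)
+\frac t{4n}(1_n-g(q))^\T S(1_n-g(q))
\]
is bounded in $n$, and $|F_n-\bs F_n|\le C\sqrt{\eps_n}$. In particular,
$F_n-\bs F_n\to0$ if Assumption~\ref{ass-small} also holds.
\end{theorem}

We turn to the magnetizations. The AMP iterates are $x^0=0$, $x^1=W\Tanh(x^0)$
and
\begin{equation}\label{amp}
x^{l+1}=W\Tanh(x^l)-\diag(tS1_n-q^{l+1})\Tanh(x^{l-1}),\qquad l\ge1 .
\end{equation}
Since $\Tanh'=1-\Tanh^2$, the Onsager coefficient
$tS1_n-q^{l+1}=tS(1_n-g(q^l))$ can also be written as $tS\,\EE\Tanh'(X^l)$ with
$X^l\sim\cN(0,\diag(q^l))$. Its coordinates lie in $[0,\rho]$.

\begin{theorem}\label{th-amp}
Under Assumption~\ref{ass-HT}, for all $n$ and $k$,
\[
\frac1n\sum_{i=1}^n\EE\bigl(m_i-\Tanh(x^k_i)\bigr)^2
\le C\bigl(\rho^k+\eps_n^{\,2^{-k}}\bigr).
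\]
In particular, if Assumption~\ref{ass-small} also holds, then
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\
\frac1n\sum_{i=1}^n\EE\bigl(m_i-\Tanh(x^k_i)\bigr)^2=0 .
\]
\end{theorem}

\section{Proofs}

Write $V=[v_{ij}]=tS$. All we use about this matrix, besides its symmetry and
its zero diagonal, is that
\begin{equation}\label{class}
0\le v_{ij}\le\eps\le1\qquad\text{and}\qquad\sum_jv_{ij}\le\rho<1 .
\end{equation}
The theorems correspond to $\eps=\eps_n$. We set $\kappa=\eps/(1-\rho)$, so
that $\eps+\rho\kappa=\kappa$.

Let $\|\cdot\|$ be the $L^2$ norm of a random variable, and let
$\|u\|_*=\max_i\|u_i\|$ for a random vector $u$. Note that
$\|Vu\|_*\le\rho\|u\|_*$. Denote by $\EE_i$ the integration over the $i$-th row
$(W_{ik})_{k\ne i}$, the other variables being frozen. By Fubini's theorem, the
$\EE_i$ are commuting orthogonal projections of $L^2$.

Let $\partial_{ik}=\partial_{ki}$ be the derivative in the variable
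$W_{ik}=W_{ki}$. Every random variable that we differentiate is a smooth
function on $\RR^{n(n-1)/2}$ whose derivatives of all orders grow at most
polynomially. This class is stable under sums, products, $\EE_i$ and
composition with $\Tanh$, and derivatives may be taken under the integral sign.
Zero variances need no special treatment. Put
\[
D_i(F)=\sum_{k\ne i}v_{ik}\|\partial_{ik}F\|^2 .
\]
The Gaussian Poincar\'e inequality \cite[Th.~3.20]{blm}, applied to the $i$-th
row, reads
\begin{equation}\label{poincare}
\|F-\EE_iF\|^2\le D_i(F).
\end{equation}
We shall also use, once, the classical second moment bound for Gaussian
integration by parts \cite[Sec.~1.3]{nua}:
\begin{equation}\label{stein}
\Bigl\|\sum_{j\ne i}\bigl(W_{ij}F_j-v_{ij}\partial_{ij}F_j\bigr)\Bigr\|^2
\le\sum_{j\ne i}v_{ij}\bigl(\|F_j\|^2+D_i(F_j)\bigr).
\end{equation}
Its short proof is recalled in Appendix~\ref{prf-stein}.

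\paragraph*{Organization of the proof.}
The argument is built on the linear operator $T$ that acts on random vectors by
\[
(Tu)_i=\sum_{j\ne i}W_{ij}\,\EE_iu_j .
\]
Given the entries of $W$ outside row and column $i$, the variable $(Tu)_i$ is a
centered Gaussian with variance $\sum_jv_{ij}(\EE_iu_j)^2$. Hence
\begin{equation}\label{T}
\|(Tu)_i\|^2\le\sum_jv_{ij}\|u_j\|^2,\qquad\text{and so}\qquad
\|Tu\|_*\le\sqrt\rho\,\|u\|_* .
\end{equation}
Thus $u\mapsto\Tanh(Tu)$ is a contraction. We show that $m$ is almost a fixed
point of this map (Section~\ref{sec-cav}), and we study its iterates
(Section~\ref{sec-iter}). Theorem~\ref{th-F} follows by differentiating in the
temperature. For Theorem~\ref{th-amp}, we check that the same iterates satisfy
the AMP recursion up to a small error.

Several ideas come from earlier work. The identity for $m_{ij}$ in
\eqref{pin}, and the idea of bounding covariances by pinning spins one after
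another, are due to Adhikari, Brennecke, von Soosten and Yau \cite{abvy}. They
control each step by It\^o's formula and Gr\"onwall's lemma, as does
\cite{hac26}; we use parity and \eqref{poincare} instead. The plan of comparing
$m$ with AMP through a cavity iteration is that of \cite{che-tan}, also followed
in \cite{hac26}, and a leave-one-out analysis of AMP with a variance profile
appears in \cite{bao-han-xu}. These works delete rows of $W$. Averaging over a
row instead keeps a single vector at each step, in place of a family indexed by
sets of deleted sites. Gaussian integration by parts was used to produce the
Onsager term in \cite{cha,guf-sch-sch}, and derivatives of AMP iterates with
respect to the matrix entries were estimated in \cite{che-lam}.

\subsection{Covariances and the cavity equation}\label{sec-cav}

Let $m_{ij}=\EQ{\sigma_i\sigma_j}-m_im_j$. For the sake of an induction, the
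next lemma allows the external field to depend on the site.

\begin{lemma}\label{lm-cav}
Let $V$ satisfy \eqref{class}, and replace $h\sum_i\sigma_i$ in the Hamiltonian
with $\sum_ih_i\sigma_i$, where $h_1,\dots,h_n$ are arbitrary real numbers. Then
\[
\|m_{ij}\|^2\le\kappa\quad(i\ne j)\qquad\text{and}\qquad
\bigl\|m_i-\tanh\bigl(h_i+(Tm)_i\bigr)\bigr\|^2\le\kappa .
\]
\end{lemma}

\begin{proof}
We argue by induction on $n$, simultaneously for all $V$ and all fields. The
case $n=1$ is trivial. Fix $i$ and let $\gamma=(W_{ij})_{j\ne i}$. Consider the
system formed by the other $n-1$ spins, with their mutual interactions and with
the external fields $h_j+\gamma_j$. Let $\Phi(\gamma)$ be the logarithm of its
partition function, and let $\mu_j(\gamma)=\partial_{ij}\Phi(\gamma)$ be its
magnetizations. Write $\mu_j=a_j+b_j$, where $a_j$ is even and $b_j$ is odd in
$\gamma$.

Conditioning the full Gibbs measure on $\sigma_i=\pm1$ gives this smaller system
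with $\pm\gamma$ in place of $\gamma$. The conditional mean of $\sigma_j$ is
thus $a_j+\sigma_ib_j$, and
\begin{equation}\label{pin}
m_j=a_j+m_ib_j,\qquad m_{ij}=(1-m_i^2)\,b_j,\qquad
m_i=\tanh\Bigl(h_i+\frac{\Phi(\gamma)-\Phi(-\gamma)}2\Bigr).
\end{equation}

The derivative $\partial_{ik}\mu_j$ is the covariance of $\sigma_j$ and
$\sigma_k$ in the smaller system. The interactions of that system are
independent of $\gamma$, and their variances satisfy \eqref{class}. The
induction hypothesis, applied conditionally on $\gamma$, therefore gives
$\|\partial_{ik}\mu_j\|^2\le\kappa$ for $k\ne j$. Also
$|\partial_{ij}\mu_j|\le1$. Since the law of $\gamma$ is symmetric, even and odd
functions of $\gamma$ are orthogonal, and \eqref{poincare} yields
\begin{equation}\label{key}
\|a_j-\EE_ia_j\|^2+\|b_j\|^2=\|\mu_j-\EE_i\mu_j\|^2
\le D_i(\mu_j)\le\eps+\rho\kappa=\kappa .
\end{equation}
As $|m_{ij}|\le|b_j|$, the first bound follows.

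For the second, let $R=\frac12(\Phi(\gamma)-\Phi(-\gamma))-(Tm)_i$. This is an
odd function of $\gamma$, so $\EE_iR=0$. By \eqref{pin},
\[
\partial_{ij}R=a_j-\EE_im_j=(a_j-\EE_ia_j)-\EE_i(m_ib_j).
\]
The last two terms are orthogonal and $\|\EE_i(m_ib_j)\|\le\|b_j\|$, so
$\|\partial_{ij}R\|^2\le\kappa$ by \eqref{key}. Now \eqref{poincare} gives
$\|R\|^2\le\kappa$. We conclude with the last identity in \eqref{pin}, since
$\tanh$ is $1$-Lipschitz.
\end{proof}

\subsection{The cavity iteration}\label{sec-iter}

From now on the field is constant again. Define
\[
y^0=0,\qquad u^l=\Tanh(y^l),\qquad y^{l+1}=Tu^l .
\]
Lemma~\ref{lm-cav} and \eqref{T} give
$\|m-u^{l+1}\|_*\le\sqrt\kappa+\sqrt\rho\,\|m-u^l\|_*$, whence
\begin{equation}\label{m-u}
\|m-u^l\|_*\le2\rho^{l/2}+C\sqrt\eps .
\end{equation}
We need two properties of these iterates. The first is that $u^l_j$ depends
little on any row other than the $j$-th.

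\begin{lemma}\label{lm-der}
For $l\ge0$ and $i\ne j$,
\[
\partial_{ij}y^{l+1}_j=\EE_ju^l_i\qquad\text{and}\qquad
\|u^l_j-\EE_iu^l_j\|^2\le D_i(u^l_j)\le2\kappa .
\]
\end{lemma}

\begin{proof}
The identity holds because the coefficients $\EE_ju_r^l$ in the definition of
$(Tu^l)_j$ do not depend on row $j$.

Fix $i\ne k$. The identity shows that $|\partial_{ik}u^l_i|\le1$ and
$|\partial_{ik}u^l_k|\le1$ for every $l$. If $j\notin\{i,k\}$, then $W_{ik}$ is
not in row $j$, and so $\partial_{ik}y^{l+1}_j=(T\partial_{ik}u^l)_j$. By
\eqref{T}, the numbers
$\alpha_l=\max_{j\notin\{i,k\}}\|\partial_{ik}u^l_j\|^2$ satisfy
\[
\alpha_0=0,\qquad\alpha_{l+1}\le2\eps+\rho\alpha_l .
\]
Hence $\alpha_l\le2\kappa$. For $j\ne i$, summing over $k$ and treating the term
$k=j$ separately gives $D_i(u^l_j)\le\eps+2\rho\kappa\le2\kappa$. The remaining
inequality is \eqref{poincare}.
\end{proof}

The second property identifies the variances.

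\begin{lemma}\label{lm-se}
For every $l\ge0$, we have $\|V(u^l)^2-q^{l+1}\|_*\le C\sqrt\eps$. Consequently,
\begin{equation}\label{overlap}
\|Vm^2-q\|_*\le C\sqrt\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put $p^{l+1}=V(u^l)^2$, so that $p^1=q^1$. Fix $l\ge1$, and let
$Z_j=(u^l_j)^2$ and $\Delta_j=Z_j-\EE_jZ_j$. As $y^l_j=(Tu^{l-1})_j$ is
conditionally Gaussian,
\[
\EE_jZ_j=g(\tilde p_j),\qquad\text{where}\quad
\tilde p_j=\sum_rv_{jr}(\EE_ju^{l-1}_r)^2 .
\]
It follows that
\begin{equation}\label{p-q}
p^{l+1}-q^{l+1}=V\Delta+V\bigl(g(\tilde p)-g(q^l)\bigr).
\end{equation}
Lemma~\ref{lm-der} gives $\|\tilde p-p^l\|_*\le2\sqrt{2\kappa}$. For $j\ne k$, it
also gives
$\|Z_j-\EE_kZ_j\|\le\|Z_j-(\EE_ku^l_j)^2\|\le2\sqrt{2\kappa}$. Because
$I-\EE_j$ and $I-\EE_k$ are commuting orthogonal projections, we may exchange
them to get
\[
\EE[\Delta_j\Delta_k]=\EE\bigl[(Z_j-\EE_kZ_j)(Z_k-\EE_jZ_k)\bigr]\le8\kappa .
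\]
Together with $|\Delta_j|\le1$, this yields
$\|(V\Delta)_i\|^2\le\sum_jv_{ij}^2+8\kappa\le9\kappa$. Since $g$ is
$1$-Lipschitz, \eqref{p-q} now implies
\[
\|p^{l+1}-q^{l+1}\|_*\le6\sqrt\kappa+\rho\|p^l-q^l\|_* ,
\]
which proves the first claim. To obtain \eqref{overlap}, note that
$\|Vm^2-V(u^l)^2\|_*\le2\|m-u^l\|_*$, and let $l\to\infty$ using \eqref{m-u} and
Lemma~\ref{lm-q}.
\end{proof}

\subsection{Proof of Theorem~\ref{th-F}}

The bounds $0\le\log\cosh z\le|z|$, $|q|_\infty\le1$ and $0\le g\le1$ show that
$0\le\bs F_n-\log2\le|h|+5/4$.

For $\theta\in[0,1]$, replace $W$ with $\sqrt\theta\,W$, and thus $V$ with
$\theta V$. Let $\varphi(\theta)$ and $\bs\varphi(\theta)$ be the resulting
values of $F_n$ and $\bs F_n$. Both equal $\log(2\cosh h)$ at $\theta=0$. In
this proof, $\EQ{\cdot}$, $m$, $q$ and $r=g(q)$ refer to the model with
parameter $\theta$; in particular $q=\theta Vr$. The function $\varphi$ is
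continuous, and for $\theta>0$, Gaussian integration by parts gives
\[
4n\varphi'(\theta)=\sum_{i,j}v_{ij}\bigl(1-\EE\EQ{\sigma_i\sigma_j}^2\bigr).
\]

The fixed point equation implies
$|q(\theta)-q(\theta')|_\infty\le|\theta-\theta'|+\rho|q(\theta)-q(\theta')|_\infty$,
so $q$ and $r$ are Lipschitz in $\theta$. By \eqref{heat} in
Appendix~\ref{prf-q}, the function $x\mapsto\EE\log\cosh(\sqrt x\,\xi+h)$ has
derivative $(1-g(x))/2$ on $\RR_+$. Hence $\bs\varphi$ is Lipschitz. For almost
every $\theta$, we have $q'=Vr+\theta Vr'$ and
\begin{align*}
4n\bs\varphi'(\theta)
&=2(1_n-r)^\T q'+(1_n-r)^\T V(1_n-r)-2\theta(1_n-r)^\T Vr'\\
&=(1_n-r)^\T V(1_n+r)=\sum_{i,j}v_{ij}(1-r_ir_j).
\end{align*}
Subtracting the two derivatives, we find
\[
4n(\bs\varphi'-\varphi')
=\sum_{i,j}v_{ij}\,\EE\bigl[\EQ{\sigma_i\sigma_j}^2-m_i^2m_j^2\bigr]
+\EE\bigl[(m^2+r)^\T V(m^2-r)\bigr].
\]
Since $|\EQ{\sigma_i\sigma_j}^2-m_i^2m_j^2|\le2|m_{ij}|$, Lemma~\ref{lm-cav}
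bounds the first term in absolute value by $2n\sqrt\kappa$. The matrix
$\theta V$ satisfies \eqref{class} with $\theta\eps$ in place of $\eps$, so
\eqref{overlap} gives $\|\theta V(m^2-r)\|_*\le C\sqrt{\theta\eps}$. The second
term is therefore at most $Cn\sqrt{\eps/\theta}$ in absolute value. Thus
$|\bs\varphi'-\varphi'|\le C\sqrt{\eps/\theta}$ almost everywhere, and
integration over $[0,1]$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{th-amp}}

In view of \eqref{m-u}, it remains to compare $y^l$ with $x^l$. We first show
that the difference between $Wu^l$ and $Tu^l$ is the Onsager term.

\begin{lemma}\label{lm-ons}
For every $l\ge1$,
\[
y^{l+1}=Wu^l-\diag(V1_n-q^{l+1})\,u^{l-1}+e^l,\qquad\text{with}\quad
\|e^l\|_*\le C\sqrt\eps .
\]
\end{lemma}

\begin{proof}
Fix $i$, and let $F_j=u^l_j-\EE_iu^l_j$ for $j\ne i$. Then
$(Wu^l)_i-y^{l+1}_i=\sum_{j\ne i}W_{ij}F_j$ and
$\partial_{ik}F_j=\partial_{ik}u^l_j$. Write $A\approx B$ if
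$\|A-B\|\le C\sqrt\eps$. We have
\begin{align*}
\sum_{j\ne i}W_{ij}F_j
&\approx\sum_{j\ne i}v_{ij}\,\partial_{ij}u^l_j
&&\text{by \eqref{stein} and Lemma~\ref{lm-der}}\\
&=\sum_{j\ne i}v_{ij}\bigl(1-(u^l_j)^2\bigr)\,\EE_ju^{l-1}_i
&&\text{by the identity in Lemma~\ref{lm-der}}\\
&\approx\sum_{j\ne i}v_{ij}\bigl(1-(u^l_j)^2\bigr)\,u^{l-1}_i
&&\text{by the bound in Lemma~\ref{lm-der}}\\
&\approx(V1_n-q^{l+1})_i\,u^{l-1}_i
&&\text{by Lemma~\ref{lm-se}.}\qedhere
\end{align*}
\end{proof}

Next, we check that the recursion \eqref{amp} does not amplify such errors too
much. The spectral norm of $W$ can be unbounded for very sparse profiles.
However, $W$ is only applied to vectors with bounded coordinates, for which a
union bound suffices.

\begin{lemma}\label{lm-W}
Let $w$ be a random vector in $[-2,2]^n$, depending on $W$ in an arbitrary way.
Then
\[
\frac1n\EE|Ww|_1\le4\Bigl(\frac1n\EE|w|_1\Bigr)^{1/2}.
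\]
\end{lemma}

\begin{proof}
For fixed $a\in\{-1,1\}^n$ and $b\in\{-2,0,2\}^n$, the variable $a^\T Wb$ is a
centered Gaussian with variance
\[
\sum_{i<j}v_{ij}(a_ib_j+a_jb_i)^2\le2\sum_jb_j^2=4|b|_1 .
\]
Given $\lambda>0$, let $M$ be the maximum of
$\lambda a^\T Wb-2\lambda^2|b|_1$ over these $6^n$ pairs. Then
$\EE e^M\le6^n$, so $\EE M\le n\log6\le2n$. The maximized expression is affine
in $b$ on the intersection of $[-2,2]^n$ with each orthant. Its maximum is
therefore unchanged if $b$ ranges over all of $[-2,2]^n$. Taking $b=w$ and
maximizing over $a$, we get $\lambda|Ww|_1\le2\lambda^2|w|_1+M$. Hence
$\EE|Ww|_1\le2\lambda\EE|w|_1+2n/\lambda$, and it remains to optimize over
$\lambda$.
\end{proof}

\subsubsection*{End of the proof of Theorem~\ref{th-amp}}

Let $d_l=n^{-1}\EE|\Tanh(x^l)-u^l|_1$. Since $u^0$ is deterministic,
$y^1=Wu^0=x^1$, so $d_0=d_1=0$. Subtract the identity of Lemma~\ref{lm-ons} from
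\eqref{amp}, and apply Lemma~\ref{lm-W} to $w=\Tanh(x^l)-u^l$. As the Onsager
coefficients lie in $[0,\rho]$, we obtain
\[
d_{l+1}\le\frac1n\EE|x^{l+1}-y^{l+1}|_1
\le4\sqrt{d_l}+\rho\,d_{l-1}+C_0\sqrt\eps,\qquad l\ge1,
\]
where $C_0$ depends only on $\rho$. Choose $A$, depending only on $\rho$, such
that $4\sqrt A+\rho A+C_0\le A$. Since $\eps\le1$, induction gives
$d_l\le A\eps^{2^{-l}}$ for all $l$. Finally, the coordinates of
$\Tanh(x^k)-u^k$ are bounded by $2$, so \eqref{m-u} yields
\[
\frac1n\sum_i\EE\bigl(m_i-\Tanh(x^k_i)\bigr)^2
\le2\|m-u^k\|_*^2+4d_k\le C\bigl(\rho^k+\eps^{2^{-k}}\bigr). \qed
\]

We end with two comments on the hypotheses.

\begin{remark}
In the It\^o argument of \cite{abvy,hac26}, each pinned spin costs a factor
$e^\rho-1$, which is less than one only when $\rho<\log2$. In \eqref{key}, the
factor is $\rho$. The resulting threshold $1$ cannot be raised for all $h$ at
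once in the statements above. Indeed, let $h=0$, $S1_n=1_n$ and $t>1$. Then
$g(0)=0$, $g'(0)=1$ and $g\le1$, so the equation $q=tSg(q)$ has both the zero
solution and a positive constant one.
\end{remark}

\begin{remark}
In \cite{hac26}, the condition $K_n\ge\log n$ serves to bound the spectral norm
of $W$, and its removal is left open there. Lemma~\ref{lm-W} removes it, so
$K_n$ may diverge arbitrarily slowly.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lm-q}}\label{prf-q}

If $\phi$ is smooth with bounded first and second derivatives, Gaussian
integration by parts gives
\begin{equation}\label{heat}
\frac{d}{dx}\EE\phi(\sqrt x\,\xi)=\frac12\EE\phi''(\sqrt x\,\xi)
\end{equation}
for $x>0$, and by continuity for the right derivative at $x=0$. For
$\phi=\Tanh^2$, we have $\phi''/2=(1-\phi)(1-3\phi)\in[-1,1]$, so $g$ is
$1$-Lipschitz. The map $q\mapsto tSg(q)$ thus sends $\RR_+^n$ into $[0,\rho]^n$
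and is $\rho$-Lipschitz for $|\cdot|_\infty$. The contraction principle gives
the remaining claims. \qed

\section{Proof of Inequality~(\ref{stein})}\label{prf-stein}

Fix $i$, and write $\delta_jF=W_{ij}F-v_{ij}\partial_{ij}F$ for $j\ne i$.
Integration by parts gives $\EE[G\,\delta_jF]=v_{ij}\EE[F\,\partial_{ij}G]$, and
differentiation gives
$\partial_{ij}\delta_kF=\delta_k\partial_{ij}F+\mathbf 1_{j=k}F$. Therefore
\[
\EE[\delta_jF_j\,\delta_kF_k]
=v_{ij}\EE[F_j\,\partial_{ij}\delta_kF_k]
=\mathbf 1_{j=k}\,v_{ij}\|F_j\|^2
+v_{ij}v_{ik}\EE[\partial_{ik}F_j\,\partial_{ij}F_k].
\]
Bound the last expectation by
$\frac12(\|\partial_{ik}F_j\|^2+\|\partial_{ij}F_k\|^2)$ and sum over $j$ and
$k$. \qed

\begin{thebibliography}{99}

\bibitem{abvy}
A.~Adhikari, C.~Brennecke, P.~von Soosten and H.-T.~Yau.
Dynamical approach to the TAP equations for the Sherrington--Kirkpatrick model.
\emph{J. Stat. Phys.}, 183, 2021. arXiv:2102.10178.

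\bibitem{bao-han-xu}
Z.~Bao, Q.~Han and X.~Xu.
A leave-one-out approach to approximate message passing.
arXiv:2312.05911, 2023.

\bibitem{bar-etal}
A.~Barra, P.~Contucci, E.~Mingione and D.~Tantari.
Multi-species mean field spin glasses. Rigorous results.
\emph{Ann. Henri Poincar\'e}, 16:691--708, 2015.

\bibitem{bol}
E.~Bolthausen.
An iterative construction of solutions of the TAP equations for the
Sherrington--Kirkpatrick model.
\emph{Comm. Math. Phys.}, 325:333--366, 2014.

\bibitem{blm}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{bre-yau}
C.~Brennecke and H.-T.~Yau.
The replica symmetric formula for the SK model revisited.
arXiv:2109.07354, 2021.

\bibitem{cha}
S.~Chatterjee.
Spin glasses and Stein's method.
\emph{Probab. Theory Related Fields}, 148:567--600, 2010.

\bibitem{che-lam}
W.-K.~Chen and W.-K.~Lam.
Universality of approximate message passing algorithms.
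\emph{Electron. J. Probab.}, 26, 2021.

\bibitem{che-tan}
W.-K.~Chen and S.~Tang.
On convergence of the cavity and Bolthausen's TAP iterations to the local
magnetization.
\emph{Comm. Math. Phys.}, 386:1209--1242, 2021.

\bibitem{dey-wu}
P.~S.~Dey and Q.~Wu.
Fluctuation results for multi-species Sherrington--Kirkpatrick model in the
replica symmetric regime.
\emph{J. Stat. Phys.}, 185, 2021.

\bibitem{guf-sch-sch}
S.~Gufler, A.~Schertzer and M.~A.~Schmidt.
AMP algorithms and Stein's method: understanding TAP equations with a new
method.
arXiv:2311.11924, 2023.

\bibitem{hac26}
W.~Hachem.
The SK model with a sparse variance profile: free energy and AMP-based
magnetization estimation at high temperature.
arXiv:2604.25535, 2026.

\bibitem{kus-nak}
S.~Kusuoka and S.~Nakajima.
A note on Lata{\l}a's argument in SK model.
arXiv:2607.23427, 2026.

\bibitem{nua}
D.~Nualart.
\emph{The Malliavin Calculus and Related Topics}. Springer, second edition,
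2006.

\bibitem{pan}
D.~Panchenko.
The free energy in a multi-species Sherrington--Kirkpatrick model.
\emph{Ann. Probab.}, 43:3494--3513, 2015.

\bibitem{tal}
M.~Talagrand.
\emph{Mean Field Models for Spin Glasses, Volume I}. Springer, 2011.

\end{thebibliography}

\end{document}
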